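\documentclass[reprint,amsmath,amssymb,aps,prd]{revtex4-2}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\cj}{\mathcal{J}}
\newtheorem{result}{Result}

\begin{document}

\title{Self-generated current rings around Schwarzschild black hole:\\
exact tori, collisionless pinches and the photon sphere bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The equatorial current loop is a standard model of a black hole magnetosphere, but its current is prescribed and its potential diverges. We construct plasma rings of finite width that carry this current and are held in equilibrium by Schwarzschild gravity and their own field alone. First, we give smooth exact solutions of ideal relativistic magnetohydrodynamics whose poloidal field outside the plasma is exactly the loop field. Density and pressure are proved to be positive for slender rotating tori at every radius $r_0>3M$, and for nonrotating tori of any thickness when $r_0/M$ is large. Second, we prove that the Vlasov--Maxwell system has neutral, compactly supported toroidal pinches at every $r_0>3M$ and for every strength of the magnetic coupling, and we find their drift speed and mass. Third, a virial identity shows that no isolated neutral ring with a current of one sign fits inside $r\le 3M$. A current loop is therefore the thin limit of such collisionless rings if and only if it lies on or outside the photon sphere.
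\end{abstract}

\maketitle

\section{Introduction}

An uncharged black hole (BH) has no magnetic field of its own, so its magnetosphere must be produced by currents in the surrounding plasma. The simplest source is a circular loop in the equatorial plane. Its field was obtained as a multipole series by Petterson \cite{Pet} and in closed form by Kofro\v{n} and Kotla\v{r}\'{\i}k \cite{KofKot}. These solutions do not say what matter carries the current, or what keeps that matter in place.

Kolo\v{s} and Kofro\v{n} \cite{KolKof} studied charged test particles in the loop field around a Schwarzschild BH. They found that particles attracted by the loop collect around it, although the divergence of the potential keeps them off the loop itself. They left two problems open. The first is whether the current of the trapped particles can sustain a self-generating toroidal pinch. The second is to find matter that generates the loop field, and so to obtain an analytic solution of general relativistic magnetohydrodynamics (GRMHD) with a poloidal field.

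Subsequent work has kept the field prescribed. Alhazmi and Al~Zahrani \cite{AlhZah} removed the divergence with a given current profile of finite width. Tlemissov and Kov\'a\v{r} \cite{TleKov} modeled the self-field of a charged torus by a regularized dipole of given amplitude, and found no torus for this field alone in the range they explored. Vlasov disks in external fields were built in \cite{Dor}. Among other relativistic equilibria, the fluid tori of \cite{FisMon} and the kinetic tori of \cite{Lue} are unmagnetized, Komissarov's tori \cite{Kom} have a purely toroidal field, and the resistive tori of \cite{Sha} lie in an external dipole. In Newtonian gravity, self-generated poloidal fields have been treated numerically \cite{Ota} and by asymptotic kinetic theory \cite{Cre}.

Here we solve both problems of \cite{KolKof} and determine how close to the BH a self-generated ring can lie. The mechanism is familiar from flat spacetime. The pinch force confines the cross section \cite{Ben}, while the hoop force \cite{Shaf} is balanced by the weight of the plasma, much as for solar flux ropes \cite{LowFonFan}. Near a BH the leading part of the hoop force changes sign at $r=3M$, as the centrifugal force does \cite{AbrPra}. The inner limit turns out to be the photon sphere, whatever the charge-to-mass ratio of the particles.

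The article has four parts. In Sec.~\ref{sec:field} we find how the strength of the loop field varies along its field lines. In Sec.~\ref{sec:mhd} we use this to build exact GRMHD tori (Results~\ref{res:thick} and \ref{res:thin}). In Sec.~\ref{sec:kin} we construct the collisionless pinch (Result~\ref{res:kin}), and in Sec.~\ref{sec:bound} we prove the photon sphere bound (Result~\ref{res:bound}). As in \cite{KolKof}, the gravity of the plasma and of the field is neglected throughout.

\section{Magnetic field of isolated toroidal current}\label{sec:field}

We use Gaussian geometrized units and write
\begin{equation}
N^2=f=1-\frac{2M}{r},\quad \varpi=r\sin\theta,\quad b=\frac{\varpi}{N}.
\end{equation}
A subscript $0$ on these functions denotes the value on the circle $r=r_0$, $\theta=\pi/2$. In the meridional plane we use the coordinates $z=(x,y)$, where $x=\int_{r_0}^r\dd r/(rN)$ and $y=\pi/2-\theta$. The Schwarzschild metric becomes
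\begin{equation}
g=-N^2\dd t^2+r^2(\dd x^2+\dd y^2)+\varpi^2\dd\phi^2,
\end{equation}
with $\sqrt{-g}=N\varpi r^2$ and
\begin{gather}
\partial_x\ln r=N,\qquad \partial_x\ln N=\frac{M}{rN},\nonumber\\
k\equiv\partial_x\ln b=\frac{r-3M}{rN}.\label{k}
\end{gather}
The symbols $\nabla$ (without an index) and $\Delta$ are the flat operators in the $(x,y)$ plane. For stationary axisymmetric fields, the Maxwell equations $\nabla_\nu F^{\mu\nu}=4\pi J^\mu$ give
\begin{align}
-\nabla\cdot(b^{-1}\nabla A_\phi)&=4\pi j,\qquad j\equiv\sqrt{-g}\,J^\phi,\label{ampere}\\
\nabla\cdot(b\,\nabla A_t)&=4\pi\sqrt{-g}\,J^t.\label{gauss}
\end{align}
The total current is $I=\int j\,\dd x\,\dd y$.

\subsection{Current loop solution}

All our sources have compact support, disjoint from the axis and the horizon. We call the field \emph{isolated} if $A_\phi$ is regular and zero on the axis, smooth in $r$ down to $r=2M$, and vanishes at infinity. The multipole expansion \cite{Pet} gives exactly one isolated solution of (\ref{ampere}). It falls off as $1/r$ and can be written as
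\begin{equation}
A_\phi(z)=\int\cg(z,z')\,j(z')\,\dd^2z',\label{green}
\end{equation}
where $\cg$ is symmetric and smooth for $z\ne z'$.

If $j\ge0$ and $j\not\equiv0$, then $A_\phi>0$ off the axis. To see this, multiply (\ref{ampere}) by $A_-=\min(A_\phi,0)$ and integrate. This gives $\int b^{-1}|\nabla A_-|^2\le0$, so $A_-=0$, and the strong maximum principle does the rest.

The potential of a loop with current $I>0$, and its field strength for static observers, are
\begin{equation}
\Psi(z)=I\,\cg(z,0),\qquad B^2=\frac{|\nabla\Psi|^2}{r^2\varpi^2}.
\end{equation}
Up to the normalization of the current, $\Psi$ is the closed-form potential of \cite{KofKot,KolKof}. It is even in $y$, so away from the loop it is a smooth function of $x$ and $\eta=y^2$. Wherever $\partial_\eta\Psi<0$ we may use $(x,\Psi)$ in place of $(x,\eta)$. We then denote the derivative along a field line by
\begin{equation}
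D=\partial_x\big|_{\Psi}.
\end{equation}

\subsection{Field close to the loop}

The substitution $A_\phi=\sqrt b\,\tilde A$ turns (\ref{ampere}) into
\[
\bigl[-\Delta+\sqrt b\,(\Delta b^{-1/2})\bigr]\tilde A=4\pi\sqrt b\,j .
\]
A planar operator of this form with an analytic potential has Hadamard's local fundamental solution. It is $(2\pi)^{-1}U\ln(1/|z-z'|)$ plus an analytic function, where $U(z,z')=1+O(|z-z'|^2)$ is analytic \cite{Gar}. The difference between the true Green function and the local one solves the homogeneous equation in a small disc, with boundary values that are smooth in $z'$. Hence, near $z=z'=0$,
\begin{equation}
\cg=2\sqrt{b(z)b(z')}\;U\ln\frac1{|z-z'|}+\text{smooth}.\label{had}
\end{equation}

Put $\sigma=x^2+y^2$ and $\ell=\ln(1/\sigma)$. By (\ref{had}) and reflection symmetry,
\begin{equation}
\Psi=\tfrac12\alpha\ell+h,\qquad
\alpha=2Ib_0\bigl[1+\tfrac12k_0x+O(\sigma)\bigr],\label{local}
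\end{equation}
where $\alpha$ and $h$ are smooth functions of $(x,\sigma)$. With subscripts for partial derivatives in these variables,
\begin{equation}
\Psi_x=\tfrac12\alpha_x\ell+h_x,\quad
\Psi_\sigma=-\frac{\alpha}{2\sigma}+\tfrac12\alpha_\sigma\ell+h_\sigma .\label{partials}
\end{equation}
Thus $\partial_\eta\Psi=\Psi_\sigma<0$ near the loop, and
\begin{equation}
D\sigma=-\Psi_x/\Psi_\sigma=\sigma\bigl[\tfrac12k_0\ell+O(1)\bigr].\label{Dsigma}
\end{equation}
It follows that $D\ell=O(\ell)$ and $D\eta=O(\sqrt\sigma)$, and that $D$ of any smooth function of $(x,\sigma)$ is bounded.

Since $|\nabla\Psi|^2=4\sigma\Psi_\sigma^2+4x\Psi_x\Psi_\sigma+\Psi_x^2$, we have
\begin{equation}
\sigma|\nabla\Psi|^2=\alpha^2-\alpha x(\alpha_x\ell+2h_x)+\sigma\,\Pi_2(\ell).\label{grad}
\end{equation}
Here $\Pi_n$ stands for a polynomial of degree $n$ with coefficients smooth in $(x,\sigma)$. Applying $D$ gives $D\ln(\sigma|\nabla\Psi|^2)=-k_0\ell/2+O(1)$. Together with (\ref{Dsigma}), this yields
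\begin{equation}
B^2=\frac{4I^2[1+o(1)]}{N_0^2r_0^2\,\sigma},\quad
D\ln B^2=-k_0\ell+O(1).\label{DB}
\end{equation}
So on a small field line the field weakens with increasing $r$ if $r_0>3M$, and strengthens if $r_0<3M$.

We need one more estimate. By (\ref{partials}), $\nabla b^2\cdot\nabla\Psi=-\alpha(b^2)_x\,x/\sigma+\Pi_1(\ell)$, and therefore
\begin{equation}
\Xi\equiv\frac{\nabla b^2\cdot\nabla\Psi}{r^2\varpi^2}=O(\sigma^{-1/2}),\qquad D\Xi=O(\sigma^{-1}).\label{Xi}
\end{equation}

\subsection{Flat spacetime limit}\label{sec:flat}

For $M=0$ the field weakens outward along \emph{every} closed field line. To show this, set $r_0=1$ and use the Legendre function form of the loop potential,
\begin{equation}
\Psi^{\rm F}=2I\sqrt\varpi\,Q_{1/2}(\tau),\qquad \tau=\frac{r^2+1}{2\varpi}.
\end{equation}
Let $P=-Q'_{1/2}/Q_{1/2}$. The series in
\[
Q_{1/2}(\cosh\upsilon)=\tfrac\pi2e^{-3\upsilon/2}\,{}_2F_1(\tfrac12,\tfrac32;2;e^{-2\upsilon})
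\]
has positive coefficients, so $\sqrt{\tau^2-1}\,P\ge3/2$. In particular $P>0$. At fixed $r$, $\varpi$ decreases and $\tau$ increases with $\eta$, and hence $\partial_\eta\Psi^{\rm F}<0$. Legendre's equation reads
\begin{equation}
[(\tau^2-1)P]'=(\tau^2-1)P^2-\tfrac34,\label{ric}
\end{equation}
which implies $P'<P^2$.

The Euclidean gradient of $\tau$ has cylindrical components $(\varpi-\tau,\,r\cos\theta)/\varpi$, and $(\varpi-\tau)^2+r^2\cos^2\theta=\tau^2-1$. Therefore
\begin{gather}
B^2=(\Psi^{\rm F})^2\varpi^{-4}\bigl(\tfrac14+PE\bigr),\\
E\equiv(\tau^2-1)P+\tau-\varpi\ge\tfrac12\sqrt{\tau^2-1}.
\end{gather}
Along a field line $\dd\varpi/\dd\tau=2P\varpi$, so $r^2=2\tau\varpi-1$ has a positive $\tau$ derivative. Using (\ref{ric}), we obtain
\begin{equation}
\frac{\varpi^4}{(\Psi^{\rm F})^2}\frac{\dd B^2}{\dd\tau}
=(P'-7P^2)E-P^2(\tau+\varpi)-\tfrac74P .\label{flatmono}
\end{equation}
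All three terms are negative. Thus $DB^2<0$ everywhere off the loop and the axis.

\section{Fluid torus generating the loop field}\label{sec:mhd}

\subsection{Exact solution}

Truncating the loop potential was suggested in \cite{KolKof}. We do it smoothly and then solve the Euler equation for the matter. Choose two flux values $0<\Psi_1<\Psi_2=\Psi_1+\delta$. The \emph{torus} is the component of $\{\Psi\ge\Psi_1\}$ that contains the loop. It consists of a \emph{layer} $\Psi_1\le\Psi\le\Psi_2$ and a \emph{core} $\Psi>\Psi_2$. Let $\zeta=0$ outside the torus, $\zeta=1$ in the core, and
\begin{equation}
\zeta(\Psi)=\Bigl[1+\exp\Bigl(\frac{\delta}{\Psi-\Psi_1}-\frac{\delta}{\Psi_2-\Psi}\Bigr)\Bigr]^{-1}
\end{equation}
in the layer. Both $\zeta$ and $G=\sqrt{1-\zeta}$ are smooth, and
\begin{equation}
\zeta'\ge 8\zeta(1-\zeta)/\delta .\label{zeta}
\end{equation}

For constants $\Omega_{\rm c}$ and $H_{\rm c}$, we take the fluid four-velocity
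\begin{equation}
u=\frac{\gamma}{N}(\partial_t+\Omega\,\partial_\phi),\quad \Omega=\Omega_{\rm c}\zeta,\quad
\gamma^{-2}=1-b^2\Omega^2,
\end{equation}
and the electromagnetic field
\begin{gather}
A_\phi=\int_0^\Psi G\,\dd\Psi',\qquad A_t=-\int_0^\Psi\Omega G\,\dd\Psi',\nonumber\\
\sqrt{-g}\,F^{xy}=H=H_{\rm c}\zeta .\label{ansatz}
\end{gather}
Outside the torus this is exactly the loop field, with no electric field. In the core $A_\phi$ and $A_t$ are constant, so the divergence has disappeared. The toroidal field has strength $|H|/(N\varpi)$. The equations $\dd F=0$ and the ideal MHD condition $F_{\mu\nu}u^\nu=0$ hold identically.

Since $\Psi$ solves the vacuum equation in the layer, the remaining Maxwell equations give the current
\begin{gather}
4\pi J^\phi=-G'B^2,\quad
4\pi J^t=-b^2(\Omega G)'B^2-\Omega G\,\Xi,\nonumber\\
4\pi\sqrt{-g}\,(J^x,J^y)=(\partial_yH,-\partial_xH).
\end{gather}
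The poloidal current is tangent to the flux surfaces, so the Lorentz force has no $t$ or $\phi$ component. Its meridional part is
\[
\Bigl(GJ^\phi-\Omega GJ^t-\frac{HH'}{4\pi N^2\varpi^2}\Bigr)\dd\Psi
=\frac{\zeta'\mathcal Q}{8\pi}\,\dd\Psi,
\]
where
\begin{align}
\mathcal Q={}&\bigl[1+b^2\Omega_{\rm c}^2(2\zeta-3\zeta^2)\bigr]B^2\nonumber\\
&+2\Omega_{\rm c}^2\frac{\zeta^2(1-\zeta)}{\zeta'}\,\Xi-\frac{2H_{\rm c}^2\zeta}{N^2\varpi^2}.\label{Q}
\end{align}

Let the fluid have pressure $p$ and enthalpy density $w$. In a stationary axisymmetric circular flow, rest mass and entropy are conserved automatically, and the $t$ and $\phi$ components of the Euler equation are trivial. The only GRMHD equation left is
\begin{gather}
\dd p+w\,a=\frac{\zeta'\mathcal Q}{8\pi}\,\dd\Psi,\label{euler}\\
a=\gamma^2\bigl(\dd\ln N-b^2\Omega^2\,\dd\ln\varpi\bigr).
\end{gather}
Suppose that the acceleration can be written as $a=a_\xi\,\dd\xi$ with $a_\xi>0$, and that $\partial_\eta\Psi|_\xi<0$ in the layer. Then (\ref{euler}) is solved by
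\begin{equation}
p=\frac1{8\pi}\int_{\Psi_1}^{\Psi}\zeta'\mathcal Q\,\dd\Psi',\qquad
w=-\frac1{a_\xi}\frac{\partial p}{\partial\xi}\Big|_\Psi ,\label{pw}
\end{equation}
where the integral is taken at fixed $\xi$. In the core the upper limit is $\Psi_2$, and outside the torus $p=w=0$. The integrand vanishes to all orders at both edges of the layer, so $p$ and $w$ are smooth everywhere. Treating the pressure as a function of flux and height is a device of solar magnetostatics \cite{Low}.

An ideal gas of adiabatic index $\Gamma>1$ has rest-mass density
\begin{equation}
\rho=w-\frac{\Gamma}{\Gamma-1}\,p .\label{rho}
\end{equation}
Its entropy profile is then fixed by the solution, so the gas is in general not barotropic. It remains to find $\xi$ and to show that $p$ and $\rho$ are positive.

\subsection{Thick nonrotating tori}

For $\Omega_{\rm c}=H_{\rm c}=0$ we can take $\xi=r$, and the solution is a single quadrature,
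\begin{equation}
p=\frac1{8\pi}\int_{\Psi_1}^{\Psi}\zeta'B^2(r,\Psi')\,\dd\Psi',\quad
w=-\frac{r^2f}{M}\frac{\partial p}{\partial r}\Big|_\Psi .\label{static}
\end{equation}
Fix $r_0$, $I$, $\Psi_1$ and $\Psi_2$, and let $M\to0$. Then $\Psi\to\Psi^{\rm F}$ pointwise \cite{KolKof}. These are positive solutions of elliptic equations with converging coefficients. By the Harnack inequality and interior estimates, all derivatives converge on the compact set $\{\Psi_1/2\le\Psi^{\rm F}\le2\Psi_2\}$.

For small $M$ this set contains the layer. Indeed, $\Psi<\Psi_1$ on its outer boundary, while $\Psi>\Psi_2$ on its inner boundary and, by the minimum principle, inside it. The strict inequalities of Sec.~\ref{sec:flat} therefore persist in the layer: $\partial_\eta\Psi<0$ and $\partial_r\ln B^2|_\Psi\le-c/r_0$, with $c>0$ independent of $M$. Equation (\ref{static}) then gives $w/p\ge c\,r^2f/(Mr_0)$, which tends to infinity uniformly. We have shown the following.

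\begin{result}\label{res:thick}
Let $r_0>0$, $I>0$, $\Gamma>1$ and $0<\Psi_1<\Psi_2$ be arbitrary. If $M/r_0$ is small enough, then (\ref{ansatz}), (\ref{rho}) and (\ref{static}), with $\Omega_{\rm c}=H_{\rm c}=0$, define a smooth exact solution of ideal GRMHD. It has $p>0$ and $\rho>0$ inside the torus, and outside it is vacuum with exactly the loop field.
\end{result}

Since $\Psi_1$ may be as small as we like, these tori can be arbitrarily thick. The smallness of $M/r_0$ is used only to establish inequalities, and no term of the equations has been dropped.

\subsection{Slender rotating tori}

We now turn to the strong field region. Fix $r_0>3M$, $I$ and $\delta$, and choose $\Omega_{\rm c}$ and $\beta$ with
\begin{equation}
\Omega_{\rm c}^2<\frac{M}{r_0^3},\qquad b_0^2\Omega_{\rm c}^2+2\beta^2<1 .\label{range}
\end{equation}
Every sub-Keplerian $\Omega_{\rm c}$ is allowed, because $b_0^2M/r_0^3=M/(r_0-2M)<1$. For a small width $\epsilon$ we set
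\begin{equation}
\Psi_1=\Psi(0,\epsilon),\quad H_{\rm c}=\frac{2\beta I}{\epsilon},\quad \Lambda=\ln\frac1\epsilon .\label{eps}
\end{equation}
To leading order, $\beta$ is the ratio of the toroidal field in the core to the poloidal field at the surface. By (\ref{local}), the layer lies in
\begin{equation}
e^{-\delta/(Ib_0)}-o(1)\le\sigma/\epsilon^2\le1+o(1).\label{layer}
\end{equation}

We first construct $\xi$. The acceleration is $a=a_1(\dd x+a_2\,\dd\eta)$, with
\[
a_1=\gamma^2\frac{M-\Omega^2r\varpi^2}{rN},\qquad
a_2=\frac{\gamma^2b^2\Omega^2}{a_1}\frac{\tan y}{2y}.
\]
By (\ref{range}), $a_1$ lies between positive constants near the loop. The function $a_2$ is smooth and bounded, and $\partial_xa_2|_\eta=O(1/\epsilon)$ by (\ref{partials}). We solve
\begin{equation}
\dd x/\dd\eta=-a_2,\qquad x|_{\eta=0}=\xi\label{char}
\end{equation}
for $|\xi|\le2\epsilon$ and $0\le\eta\le4\epsilon^2$. This gives $x=\xi+O(\epsilon^2)$ and $\partial x/\partial\xi=1+O(\epsilon)$. Hence $(\xi,\eta)$ are coordinates on a region that contains the torus, and $a=a_\xi\dd\xi$ with $a_\xi=a_1\,\partial x/\partial\xi$. In the layer,
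\[
\partial_\eta\Psi|_\xi=\Psi_\sigma-a_2(\Psi_x+2x\Psi_\sigma)=\Psi_\sigma[1+O(\epsilon)]<0,
\]
so (\ref{pw}) applies. Moreover $(\partial x/\partial\xi)D\xi=1+a_2D\eta$, and thus $\partial_\xi|_\Psi=[1+O(\epsilon)]D$.

Next we check the signs. The square bracket in (\ref{Q}) is at least $1-b^2\Omega_{\rm c}^2$. The second term of (\ref{Q}) is $O(\epsilon B^2)$ by (\ref{Xi}) and (\ref{zeta}). The third is at most $[2\beta^2+o(1)]B^2$ in modulus, by (\ref{DB}) and (\ref{layer}). So (\ref{range}) keeps $\mathcal Q/B^2$ between positive constants, and $p>0$. Functions of $\Psi$ are annihilated by $D$, so (\ref{DB}) and (\ref{Xi}) give
\begin{equation}
-\frac{D\mathcal Q}{B^2}=2k_0\Lambda\bigl[1+b^2\Omega_{\rm c}^2(2\zeta-3\zeta^2)\bigr]+O(1).\label{DQ}
\end{equation}
Since $k_0>0$, the ratio $-\partial_\xi\mathcal Q/(\Lambda\mathcal Q)$ also lies between positive constants. By (\ref{pw}) the same is true of $w/(\Lambda p)$, and (\ref{rho}) is positive for small $\epsilon$.

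\begin{result}\label{res:thin}
Let $r_0>3M$, $I>0$, $\delta>0$ and $\Gamma>1$, and let (\ref{range}) hold. For all sufficiently small $\epsilon$, Eqs.~(\ref{ansatz}), (\ref{pw}), (\ref{rho}), (\ref{eps}) and (\ref{char}) define a smooth exact solution of ideal GRMHD. It has $p>0$ and $\rho>0$ inside the torus, and outside it is vacuum with exactly the loop field.
\end{result}

Every test particle trajectory of \cite{KolKof} that stays outside such a torus is thus an exact trajectory in a regular, self-consistent magnetosphere. For $r_0<3M$, Eqs.~(\ref{DB}) and (\ref{static}) give $w<0$ in slender tori. We return to this obstruction in Sec.~\ref{sec:bound}.

\section{Collisionless toroidal pinch}\label{sec:kin}

\subsection{Distribution of trapped particles}

We now require the whole current to be carried by particles that obey the Lorentz equation in their own collective field. Consider a pair plasma with charges $\pm q$ and mass $m$, in a purely poloidal field $A=A_\phi\dd\phi$. The constants of motion and the magnetic coupling parameter are
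\begin{equation}
\ce=-u_t,\quad \cl=u_\phi\pm\frac qmA_\phi,\quad \cb=\frac{qI}{m}>0 .
\end{equation}
Fix an exponent $\nu>1$. For $|z|\le2\epsilon$ we take two counterrotating populations,
\begin{equation}
\mathcal F_\pm=C\,(\mu-\ce\pm\Omega\cl)_+^{\nu},\label{F}
\end{equation}
and we put $\mathcal F_\pm=0$ elsewhere. Here $(\cdot)_+$ is the positive part, and $C>0$, $\mu$ and $\Omega>0$ are now constants.

Let $N_\Omega^2=N^2-\Omega^2\varpi^2$, and let $\gamma_\pm$ be the Lorentz factor of a particle relative to the observer $(\partial_t\pm\Omega\partial_\phi)/N_\Omega$. Then
\begin{gather}
\mathcal F_\pm=C\,[W-N_\Omega(\gamma_\pm-1)]_+^\nu,\nonumber\\
W=\mu+\frac qm\Omega A_\phi-N_\Omega .\label{W}
\end{gather}
If $W<0$ near $|z|=2\epsilon$, the cutoff is made in an empty region. In that case $\mathcal F_\pm$ is locally a function of the constants of motion, and it solves the Vlasov equation.

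Each species is isotropic in its own rotating frame. Both have the same proper density,
\begin{align}
n&=4\pi C\int_1^\infty[W-N_\Omega(\gamma-1)]_+^\nu\,\gamma\sqrt{\gamma^2-1}\,\dd\gamma\nonumber\\
&=4\pi C\,W_+^{\kappa}N_\Omega^{-3/2}\,\mathcal I(W/N_\Omega),\quad \kappa=\nu+\tfrac32,
\end{align}
where $\mathcal I(c)=\int_0^1(1-t)^\nu\sqrt t\,(1+ct)\sqrt{2+ct}\,\dd t$. The charge densities cancel exactly, so no electric field arises. The currents add, $J^\phi=2q\Omega n/N_\Omega$. Hence
\begin{equation}
j=C'\,\omega(z,\Omega,W)\,W_+^\kappa,\label{jW}
\end{equation}
where $\omega$ is smooth near the origin, even in $y$, and normalized by $\omega(0,0,0)=1$. The constant $C'>0$ can be chosen freely through $C$. The Vlasov--Maxwell system has been reduced to (\ref{green}), (\ref{W}) and (\ref{jW}).

\subsection{Scaled field equation}

This problem resembles that of a thin vortex ring, and we follow the perturbative strategy known from that setting \cite{Fra} (see also \cite{ValSch}). On the disc $|Z|\le2$, with $Z=(X,Y)=z/\epsilon$, we put
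\begin{gather}
W=W_0\,\Theta(Z),\quad W_0=2\cb b_0\Omega,\quad j=I\epsilon^{-2}\cj,\nonumber\\
\cj=C_0\,\omega(\epsilon Z,\Omega,W_0\Theta)\,\Theta_+^\kappa .
\end{gather}
The constant $C_0$ is taken from the straight pinch. This is the radial function $\Theta_0(S)$, $S=|Z|$, with
\begin{equation}
-\Delta\Theta_0=2\pi C_0(\Theta_0)_+^\kappa,\quad \Theta_0=-\ln S\ \ (S\ge1).\label{LE}
\end{equation}
To obtain it, solve $(S\vartheta')'=-S\vartheta_+^\kappa$ with $\vartheta(0)=1$, $\vartheta'(0)=0$. Since $S\vartheta'$ is negative and nonincreasing, $\vartheta$ reaches zero at a finite radius, and rescaling gives (\ref{LE}). We have $\Theta_0'<0$ for $S>0$, and $C_0\int(\Theta_0)_+^\kappa\dd^2Z=1$.

With $\Lambda=\ln(1/\epsilon)$, Taylor expansion of (\ref{had}) gives
\begin{align}
\frac{\cg(\epsilon Z,\epsilon Z')}{2b_0}={}&\ln\frac1{|Z-Z'|}+\tfrac12k_0\epsilon\Lambda X\nonumber\\
&+d_\epsilon(Z')+\epsilon K_\epsilon(Z,Z').\label{kernel}
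\end{align}
The term $d_\epsilon$ does not depend on $Z$. The remainder has the form $K_\epsilon=K_1\ln|Z-Z'|+K_2$, with $K_1$ and $K_2$ bounded in $C^1$ as $\epsilon\to0$. Let $\mathsf G$ and $\mathsf K_\epsilon$ be the integral operators with kernels $\ln(1/|Z-Z'|)$ and $K_\epsilon$. They are bounded from $C^0$ to $C^1$, uniformly in $\epsilon$.

We also expand $N_\Omega=N_\Omega(0)+n_1x+\tilde N(z)$, where $\tilde N=O(|z|^2)$ and $n_1=M/r_0+O(\Omega^2)$. Equation (\ref{W}) becomes
\begin{equation}
\Theta=c_0+c_1X+\mathsf G\cj+\epsilon\mathsf K_\epsilon\cj-\tilde N(\epsilon Z)/W_0 .\label{main}
\end{equation}
The constant $c_0$ is free, as it only determines $\mu$. The constant $c_1$ must satisfy
\begin{equation}
c_1=\epsilon\bigl(\tfrac12k_0\Lambda-n_1/W_0\bigr),\label{balance}
\end{equation}
which compares the hoop force with gravity. We fix the total current and its center by
\begin{equation}
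\int\cj\,\dd^2Z=1,\qquad\int X\cj\,\dd^2Z=0,\label{constr}
\end{equation}
and we replace $\Omega$ by a parameter $\lambda$,
\begin{equation}
W_0=\frac1{\lambda\Lambda},\quad \frac{\lambda_0}2\le\lambda\le2\lambda_0,\quad
\lambda_0=\frac{k_0r_0}{2M}.\label{lambda}
\end{equation}
The condition $r_0>3M$ enters here, since it makes $\lambda_0$ positive.

\subsection{Existence of the pinch}

We first solve (\ref{main}) and (\ref{constr}) for $(\Theta,c_0,c_1)$, leaving (\ref{balance}) aside. We work with continuous functions on the disc that are even in $Y$. The equations are continuously differentiable in the unknowns. As $\epsilon\to0$, both $W_0$ and $\Omega$ tend to zero, and the last term of (\ref{main}) is $O(\epsilon^2\Lambda)$ in $C^1$. The equations and their derivatives therefore converge, uniformly in $\lambda$ and in $\cb\ge\cb_*$ for any fixed $\cb_*>0$. The limit system has the solution $(\Theta_0,0,0)$.

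The linearization at this solution is the identity plus a compact operator, so it is invertible if its kernel is trivial. This is essentially the known nondegeneracy of (\ref{LE}) \cite{DanYan}; we include the short proof. A kernel element obeys
\[
\tilde\Theta=\tilde c_0+\tilde c_1X+\mathsf G\tilde\cj,\qquad
\int\tilde\cj=\int X\tilde\cj=0,
\]
where $\tilde\cj=\kappa C_0(\Theta_0)_+^{\kappa-1}\tilde\Theta$. The first formula extends $\tilde\Theta$ to the plane, with $-\Delta\tilde\Theta=2\pi\tilde\cj$ and $\tilde\Theta-\tilde c_0-\tilde c_1X\to0$ at infinity. Let $\tilde\Theta_l(S)$ be its Fourier cosine coefficients in the polar angle of $Z$. For each $l$, the radial equation has only one regular solution, up to a factor.
\begin{itemize}
\item For $l=0$ this solution is $S\Theta_0'+2\Theta_0/(\kappa-1)$, which is unbounded. Hence $\tilde\Theta_0=0$ and $\tilde c_0=0$.
\item For $l=1$ it is $\Theta_0'$, which decays, so $\tilde c_1=0$. Since $\int X\partial_X(\Theta_0)_+^\kappa\ne0$, the second constraint gives $\tilde\Theta_1=0$.
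\item For $l\ge2$ the quotient $e_l=\tilde\Theta_l/|\Theta_0'|$ satisfies $(S\Theta_0'^2e_l')'=(l^2-1)\Theta_0'^2e_l/S$. A nonzero regular solution may be taken positive near $S=0$, and it then increases for all $S$. But decay of $\tilde\Theta_l$ requires $e_l\propto S^{1-l}$ for $S>1$. Hence $\tilde\Theta_l=0$.
\end{itemize}
By the implicit function theorem, (\ref{main}) and (\ref{constr}) have a solution for all small $\epsilon$. It is continuous in $\lambda$ and tends uniformly to $(\Theta_0,0,0)$. In particular, $\Theta<0$ for $1+o(1)\le S\le2$, as the cutoff in (\ref{F}) requires. By (\ref{main}), $\Theta$ is of class $C^1$.

It remains to satisfy (\ref{balance}). We differentiate (\ref{main}) with respect to $X$, multiply by $\cj$ and integrate. The integral of $\cj\,\partial_X\mathsf G\cj$ vanishes, because its kernel is antisymmetric. Thus
\[
c_1=\int\cj\,\partial_X\Theta\,\dd^2Z+O(\epsilon).
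\]
Define $\mathcal P(z,\Theta)=C_0\int_0^\Theta\omega(z,\Omega,W_0t)\,t_+^\kappa\,\dd t$. The function $\mathcal P(\epsilon Z,\Theta(Z))$ vanishes near the edge of the disc, and its $X$ derivative is $\cj\partial_X\Theta+\epsilon\,\partial_x\mathcal P$. It follows that $c_1=O(\epsilon)$.

After division by $\epsilon\Lambda$, Eq.~(\ref{balance}) therefore takes the form
\begin{equation}
\frac{M}{r_0}(\lambda_0-\lambda)=O(1/\Lambda),
\end{equation}
with a right-hand side that is continuous in $\lambda$. By the intermediate value theorem it has a root $\lambda=\lambda_0+O(1/\Lambda)$. For this root all the equations hold. The current is $C^1$, so $A_\phi$ is $C^2$ and $\mathcal F_\pm$ is $C^1$, and the solution is classical.

Its main properties can now be read off. The drift speed is $v=b_0\Omega=1/(2\cb\lambda\Lambda)$. The total rest mass is
\[
\mathcal M=4\pi m\int\frac{n\sqrt{-g}}{N_\Omega}\,\dd^2z=\frac{2\pi mI}{q\Omega}=4\pi I^2b_0\lambda\Lambda .
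\]
Both first moments of $j$ vanish, so (\ref{green}) gives $A_\phi=\Psi+O(\epsilon^2)$ on compact sets away from the loop.

\begin{result}\label{res:kin}
Let $r_0>3M$, $\nu>1$ and $\cb_*>0$. There is $\epsilon_0>0$ such that, for all $\epsilon<\epsilon_0$, $I>0$ and $\cb\ge\cb_*$, the Vlasov--Maxwell system has an isolated, neutral, stationary solution of the form (\ref{F}) with total current $I$. The plasma is confined to $|z|\le[1+o(1)]\epsilon$. The potential is finite everywhere and tends to $\Psi$ away from the loop as $\epsilon\to0$. Up to factors $1+O(1/\Lambda)$,
\begin{equation}
v=\frac{MN_0}{\cb\,(r_0-3M)\Lambda},\quad
\mathcal M=2\pi I^2\Lambda\,\frac{r_0^2(r_0-3M)}{M(r_0-2M)} .\label{vM}
\end{equation}
\end{result}

Inside the pinch $u_\phi$ is bounded, while $(q/m)A_\phi\simeq2\cb b_0\Lambda$ is large. So $\cl$ has the sign of the charge, and every particle belongs to the attractive configuration of \cite{KolKof}. The ionized disk populations followed in that work were found to weaken the imposed field. The population (\ref{F}) instead produces the entire field that traps it.

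The magnetic energy measured at infinity is $E_B=\pi\int jA_\phi\,\dd^2z=2\pi I^2b_0[\Lambda+O(1)]$. The mass formula can therefore be written as
\begin{equation}
\lim_{\epsilon\to0}\frac{N_0\mathcal M}{E_B}=\frac{r_0-3M}{M}.\label{ratio}
\end{equation}
This ratio depends neither on $q/m$ nor on $\nu$.

\section{Innermost current ring}\label{sec:bound}

Both constructions stop at $r_0=3M$. We now show that the obstruction does not depend on the width or on the model of the plasma. Consider any stationary axisymmetric matter with a $C^1$ stress-energy tensor $T^{\mu\nu}$ and a toroidal current. Suppose it is in equilibrium in its own isolated field $A=\psi\,\dd\phi$, so that $\nabla_\mu T^{\mu\nu}=F^{\nu\mu}J_\mu$. We assume
\begin{equation}
p_r\ge0,\quad p_\perp\ge0,\quad T^\mu{}_\mu\le0,\quad j\ge0,\quad j\not\equiv0,\label{hyp}
\end{equation}
where $p_r=T^r{}_r$ and $p_\perp=T^\theta{}_\theta+T^\phi{}_\phi$. The first three conditions hold for every distribution of particles, and for every perfect fluid with $w\ge4p\ge0$. They also hold for a confined toroidal magnetic field, which may therefore be included in $T^{\mu\nu}$.

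\subsection{Virial identity}

We combine the magnetic virial theorem \cite{ChaFer} with the radial multiplier method used for waves on BH backgrounds \cite{DafRod}. Let $s$ be the tortoise coordinate, $\dd s=\dd r/f$, and let a dot denote $\partial_s$. Put $R=r/N$ and $V=R^{-2}$. Then $\partial_x=R\,\partial_s$ and
\begin{equation}
\dot R=k,\qquad \dddot R=-\frac{M(4r^2-15Mr+15M^2)}{r^5N}<0,\label{Rddd}
\end{equation}
because the quadratic has no real root.

For a function $\chi(s)=R\,\Phi(s)$, consider the vector field $\mathcal X=\chi\,\partial_s=\Phi\,\partial_x$. From (\ref{k}),
\begin{equation}
\Sigma\equiv T^{\mu\nu}\nabla_\mu\mathcal X_\nu
=\dot\chi\,p_r+\Phi k\,p_\perp+\frac{\Phi M}{rN}\,T^\mu{}_\mu .\label{Sigma}
\end{equation}
Integrating the divergence of $T^{\mu\nu}\mathcal X_\nu$ gives
\begin{equation}
\int\bigl(\sqrt{-g}\,\Sigma+j\chi\dot\psi\bigr)\dd^2z=0 .\label{matter}
\end{equation}

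Equation (\ref{ampere}) can be written as $-\ddot\psi+V\mathsf L\psi=\mathcal S$, where $\mathcal S=4\pi j\sin\theta/R$ and $\mathsf L=-\sin\theta\,\partial_\theta[(\sin\theta)^{-1}\partial_\theta]$. The operator $\mathsf L$ is symmetric for the product $\langle\psi_1,\psi_2\rangle=\int\psi_1\psi_2\,\dd\theta/\sin\theta$. Its eigenvalues are $l(l+1)$ with $l\ge1$, so
\begin{equation}
Q\equiv\langle\psi,\mathsf L\psi\rangle\ge2\|\psi\|^2 .\label{gap}
\end{equation}
Integration by parts yields
\begin{align*}
2\!\int\!\chi\langle\mathcal S,\dot\psi\rangle\dd s&=\int\bigl[\dot\chi\|\dot\psi\|^2-(\dot\chi V+\chi\dot V)Q\bigr]\dd s,\\
\int\!\dot\chi\langle\mathcal S,\psi\rangle\dd s&=\int\bigl[\dot\chi\|\dot\psi\|^2+\dot\chi VQ-\tfrac12\dddot\chi\|\psi\|^2\bigr]\dd s,
\end{align*}
provided that $\chi(VQ-\|\dot\psi\|^2)$, $\dot\chi\langle\psi,\dot\psi\rangle$ and $\ddot\chi\|\psi\|^2$ vanish at the horizon and at infinity. Subtracting these relations and using (\ref{matter}), we arrive at
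\begin{multline}
8\pi\int\bigl(\sqrt{-g}\,\Sigma+\tfrac12\dot\chi\,j\psi\bigr)\dd^2z\\
=\int\bigl(c\,Q-\tfrac12\dddot\chi\,\|\psi\|^2\bigr)\dd s,\label{virial}
\end{multline}
where $c=2\dot\chi V+\chi\dot V=2\dot\Phi/R$.

\subsection{Photon sphere bound}

The choice $\chi=R$ has the right signs, but $\ddot R$ diverges at the horizon, which the magnetic flux threads. We therefore modify it below $r_1=5M/2$. The function $\Upsilon_R=R/r^4$ satisfies
\begin{equation}
r^4\dot\Upsilon_R=\frac{5M-3r}{rN},\quad
\partial_s(r^4\dot\Upsilon_R)=\frac{M(5M-2r)}{r^3N}.\label{Y}
\end{equation}
At $r_1$ these two expressions equal $-\sqrt5$ and $0$. We take $\chi=R$ for $r\ge r_1$, and
\begin{equation}
\chi=r^4\Upsilon,\qquad \Upsilon=\Upsilon_R(r_1)+\sqrt5\int_r^{r_1}\frac{\dd r}{r^4f}
\end{equation}
for $r\le r_1$. Since $r^4\dot\Upsilon=-\sqrt5$, the function $\chi$ is positive and of class $C^2$.

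At the horizon $\chi=O(|\ln f|)$, $\dot\chi=O(1)$, $\ddot\chi=O(f|\ln f|)$ and $\dot\psi=O(f)$. At infinity $\chi=O(r)$, $\psi=O(r^{-1})$ and $\dot\psi=O(r^{-2})$. All boundary terms therefore vanish. For $r<r_1$ the multiplier has three further properties.
\begin{itemize}
\item The Wronskian $r^4(\dot\Upsilon\Upsilon_R-\Upsilon\dot\Upsilon_R)$ vanishes at $r_1$. Its derivative is $-\Upsilon\,\partial_s(r^4\dot\Upsilon_R)<0$, so it is positive below $r_1$. Thus $\Phi=\Upsilon/\Upsilon_R$ increases toward $\Phi(r_1)=1$, and $c>0$.
\item It follows that $\dot\chi=4N\Phi-\sqrt5\le4/\sqrt5-\sqrt5<0$.
\item Both $r^2$ and $r^2\Upsilon$ solve $\ddot\vartheta=2V\vartheta$. Their product $\chi$ therefore obeys $\dddot\chi=8V\dot\chi+4\dot V\chi=4c$.
\end{itemize}

The integrand on the right of (\ref{virial}) is $c\,(Q-2\|\psi\|^2)\ge0$ for $r<r_1$. For $r>r_1$ it is $-\dddot R\|\psi\|^2/2$, which is positive because $\psi>0$. The right-hand side is thus strictly positive.

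In the region $r\le3M$, however, we have $\dot\chi\le0$ and $k\le0$. By (\ref{hyp}) and (\ref{Sigma}), the integrand on the left is nonpositive there. Some of the plasma must lie farther out.

\begin{result}\label{res:bound}
No isolated equilibrium satisfying (\ref{hyp}) has its matter and current contained in $r\le3M$.
\end{result}

The radius $3M$ cannot be increased, because Result~\ref{res:kin} gives such equilibria inside $r<3M+d$ for every $d>0$. Taking $r_0\downarrow3M$ and $\epsilon\to0$ together, we also recover the loop on the photon sphere. A loop of radius $r_0$ is therefore a limit of isolated neutral collisionless rings, with currents of one sign and supports shrinking to the loop, if and only if $r_0\ge3M$.

\section{Summary \& conclusion}

We have replaced the prescribed current loop of \cite{KolKof} by plasma in equilibrium with its own field. In ideal GRMHD the solution is (\ref{ansatz}) and (\ref{pw}). It is smooth, it allows rotation and a toroidal field, and it leaves the exterior loop field unchanged. To our knowledge it is the first exact ideal GRMHD torus around a BH that generates its own poloidal field. Its nonrotating form (\ref{static}) needs only one quadrature and could serve as a test problem for numerical codes.

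In kinetic theory, the self-generating pinch asked for in \cite{KolKof} exists for every coupling $\cb>0$ and every $r_0>3M$. This includes the whole range between the photon sphere and the innermost stable circular geodesic at $6M$. The mass needed to hold a thin pinch together is given by (\ref{ratio}) and tends to zero, relative to the magnetic energy, at the photon sphere. Test particles in a prescribed field can orbit close to the horizon \cite{KolKof}, but a ring that supplies its own field and satisfies (\ref{hyp}) must extend beyond $3M$.

These results have limits. The thresholds on $\epsilon$ and $M/r_0$ are shown to be positive but are not evaluated. The kinetic solution is for a pair plasma. The photon sphere bound assumes a current of one sign and no electric or external field. We make no claim of stability, and pinches are known to be prone to kink modes. The stability of these rings, ion--electron plasmas and the Kerr background are natural subjects for further work.

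\end{document}
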